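\documentclass[11pt,reqno,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\Rec}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rin}{r^{\mathrm{in}}}
\newcommand{\rout}{r^{\mathrm{out}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Optimal control of networks with monotone coefficients:\\
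the sharp mean field error on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ diffusions
\[
dX^i_t=\big(b_i(t,X^i_t,h^i_t,\alpha^i_t)+I^i_t(a)\big)dt+\sigma_i(t,X^i_t,h^i_t,\alpha^i_t)dW^i_t,
\qquad h^i_t=\sum\nolimits_j\xi_{ij}\phi_j(X^j_t),
\]
coupled through any matrix $\xi$ with bounded absolute row and column sums. A controller who observes the whole system chooses individual controls $\alpha^i$ and $k$ shared inputs $a$. We compare this problem with its mean field version, in which the shared inputs are deterministic and the units are independent. The optimal costs differ by at most a constant times
\[
\frac1N\sum\nolimits_i\big(|\text{row } i\text{ of }\xi|_2+|\text{column } i\text{ of }\xi|_2\big)+\sqrt{k/N},
\]
and for every matrix and every $k$ this order is attained. No convexity, exchangeability, ellipticity or graph limit is assumed. More generally, every feedback strategy, optimal or not, is reproduced to this accuracy by a mixture of strategies that use no communication. The main tool is a generic chaining inequality for sums of orthogonal supermartingales. As an application, optimal deterministic stimuli for the mean field FitzHugh--Nagumo equation are optimal up to $O(D^{-1/2})$, among all feedback stimuli, on every $D$-regular network.
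\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} 93E20, 49N80, 60G44, 92B20.\\
\textit{Keywords:} mean field control, sparse networks, feedback, generic chaining, FitzHugh--Nagumo neurons.

\tableofcontents

\section{Introduction}

\subsection*{Motivations}

A network of $N$ FitzHugh--Nagumo neurons with chemical synapses, stimulated by a current $a_t$, is described by
\begin{equation}\label{FHN}
\left\{\begin{aligned}
dv^i&=\Big(v^i-\tfrac13(v^i)^3-w^i-g_{\rm syn}(v^i-V_{\rm rev})\sum\nolimits_j\kappa_{ij}y^j+a_t\Big)dt+\sigma_{\rm ext}\,dW^{i,1},\\
dw^i&=c_0(v^i+c_1-c_2w^i)\,dt,\\
dy^i&=\big(\rho_+S(v^i)(1-y^i)-\rho_-y^i\big)dt+\chi(y^i)\sqrt{\rho_+S(v^i)(1-y^i)+\rho_-y^i}\;dW^{i,2}.
\end{aligned}\right.
\end{equation}
The unknowns are the voltage $v^i$, the recovery variable $w^i$ and the fraction $y^i\in[0,1]$ of open channels. The function $S$ is a positive sigmoid, $\rho_\pm>0$, and $\chi$ is smooth with compact support in $(0,1)$. The number $\kappa_{ij}$ is the weight of the synapse from $j$ to $i$.

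Hocquet and Vogler \cite{HV} take $\kappa_{ij}=1/N$, replace the sum by an expectation, and minimize a cost over deterministic currents. They prove existence of a minimizer and a maximum principle, for a class of equations with monotone coefficients.

Two simplifications separate that problem from the control of an actual network. Neurons are not connected all to all, and a stimulator can record the activity and react to it. We determine what these simplifications cost. The difficulty comes from feedback. In a nonconvex problem it can turn a microscopic fluctuation into a macroscopic choice, so that optimally controlled neurons need not be approximately independent.

\subsection*{Propagation of chaos on a graph}

For a prescribed current and the complete graph, propagation of chaos for \eqref{FHN} is treated in \cite{BFFT,BFT}. On a general graph, an uncontrolled system is close to a system of $N$ independent, non-identical diffusions when the weights are small and their row and column sums are bounded \cite{JPS}.

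For Gibbs measures, which solve a static optimization problem, the mean field approximation is valid under the condition $\sum_{i,j}\kappa_{ij}^2=o(N)$ of Basak and Mukherjee \cite{BM}. The theory of nonlinear large deviations \cite{CD,El,Aus,Aug} bounds the error by covering numbers or mean widths, and decomposes such measures into mixtures of nearly product measures. It applies to control problems whose value is a log-partition function, which requires a quadratic cost for a drift acting through the noise; see \cite{LMY,JL}.

\subsection*{Mean field limits and control}

For exchangeable agents, convergence of optimal values without convexity is due to Lacker \cite{La}. Rates were obtained in \cite{CDJS,DDJ}, and the optimal rate for Wasserstein-Lipschitz costs by Munoz \cite{Mu}. Exchangeable populations with one shared control and a common noise are studied in \cite{BT,BEHZ}. Graphon control problems are studied in \cite{DFKP,CL}. Djete \cite{Dj} proves convergence to such problems without convexity, by compactness, for nondegenerate noise and dense interaction matrices converging in cut norm.

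The closest work is that of Jackson and Lacker \cite{JL}. They compare full-information and distributed controls on arbitrary networks, and bound the gap by $C\sum_{i,j}\kappa_{ij}^2/N$. Their dynamics are $dX^i=\alpha^idt+dW^i$, and their costs are smooth and either convex or subject to a smallness condition. They point out that convexity is difficult to remove, and they list general dynamics and coupled state equations as open directions. We treat these three cases together.

\begin{itemize}
\item (Replay) Every feedback strategy produces nearly the same macroscopic activity as a randomly chosen strategy that uses no communication (Theorem \ref{thm:replay}).
\item (Rate) The optimal cost of any network is within $C\eps$ of the mean field optimum, where $\eps$ is the quantity in the abstract (Theorem \ref{thm:value}). The drift is only monotone, and the diffusion may be degenerate and controlled.
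\item (Optimality) The order $\eps$ is attained on each individual network. For signed weights bounded only in operator norm, $\sum_{i,j}\kappa_{ij}^2=o(N)$ is still necessary and sufficient for the mean field problem to be asymptotically correct (Theorem \ref{thm:lower}).
\end{itemize}

The proof starts from Lagrangian relaxation, a classical device for weakly coupled decision problems \cite{Wh,AM}. Once the synaptic fields and their multipliers are frozen, the network splits into $N$ separate control problems. The fields produced by a feedback are random, so the resulting lower bound has to hold for all frozen values simultaneously. This leads to the supremum of a family of supermartingales.

These supermartingales are Lipschitz in the parameter, but their martingale parts need not be, so the usual chaining bounds do not apply. We show that the decreasing parts compensate for this loss (Theorem \ref{thm:chain}). Talagrand's majorizing measure theorem \cite{Ta} then gives $\eps$. The idea of measuring complexity by a Gaussian width is borrowed from \cite{El,Aug}. Generic chaining was used to bound the value of information in a static decision problem in \cite{Po}.

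\subsection*{Organization of the paper}

Section \ref{sec:prelim} contains the assumptions and main results, and Section \ref{sec:well} the stability estimates. The maximal inequality is proved in Section \ref{sec:chain} and applied in Section \ref{sec:proof}. Section \ref{sec:examples} gives the lower bound and the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and settings}

Fix $T>0$, integers $d\ge1$ and $1\le k\le N$, a compact metric space $A$, and a separable real Hilbert space $E$. Let $B$ be the closed unit ball of $E$ and $\Pi$ the projection onto $B$, which is $1$-Lipschitz. We write $\av_i=\frac1N\sum_{i=1}^N$. The supremum norm on $[0,T]$ is $|\cdot|_\infty$. For operators, $|\cdot|$ is the operator norm and $|\cdot|_{\HS}$ the Hilbert--Schmidt norm; for diffusion matrices we always use the latter.

For a Hilbert space $K$, let $H(K)=L^2([0,T],dt+\delta_T;K)$, with norm $\|\cdot\|$. Let $H^1(K)$ be the space of paths with $\|u\|_{H^1}^2=|u_0|^2+\int_0^T|\dot u_t|^2dt<\infty$, and let $\iota:H^1(K)\to H(K)$ be the inclusion. Any orthonormal basis $(e_n)$ of $H^1(\R)$ satisfies $\sum_ne_n(t)^2=1+t$. Hence, for $S:K\to K'$,
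\begin{equation}\label{HS}
\big|u\mapsto (Su_t)_t\big|_{\HS(H^1(K),H(K'))}=\tau|S|_{\HS},\qquad \tau^2=\int(1+t)(dt+\delta_T).
\end{equation}

We are given mutually independent $X^i_0,U^i,W^i$, $1\le i\le N$. Here $X_0^i$ takes values in $\R^d$, the variable $U^i$ is uniform on $[0,1]$, and $W^i$ is a finite-dimensional Brownian motion. Let $\F^i$ be the augmented filtration generated by $(X^i_0,U^i,W^i)$, with the first two variables known at time $0$. Let $\F$ be the filtration generated by all the $\F^i$.

The letter $C$ denotes constants that depend only on $T$, $d$ and the constants $L,q\ge1$ below.

\subsection{The network}

The weights are Hilbert--Schmidt operators $\xi_{ij}:E\to E$, and $(\xi u)_i=\sum_j\xi_{ij}u_j$. The reader may think of $E=\R$. A larger $E$ allows several types of synapse and general smooth pair interactions.

\begin{assumption}[weights]\label{ass:net}
One of the following holds.
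\begin{enumerate}[label=\rm(N\arabic*)]
\item\label{N1} $\sum_j|\xi_{ij}|\le1$ and $\sum_j|\xi_{ji}|\le1$ for every $i$.
\item\label{N2} The operator $\xi$ has norm at most $1$ on the Hilbert space $E^N$.
\end{enumerate}
\end{assumption}

By the Schur test, \ref{N1} implies \ref{N2}. We put $\varpi(x)=x$ under \ref{N1}, and $\varpi(x)=x+\sqrt x$ if only \ref{N2} holds. The central quantity is
\begin{equation}\label{eps}
\eps=\av_i(\rin_i+\rout_i)+\sqrt{\frac kN},\qquad
\rin_i=\Big(\sum_j|\xi_{ij}|_{\HS}^2\Big)^{1/2},\quad
\rout_i=\Big(\sum_j|\xi_{ji}|_{\HS}^2\Big)^{1/2}.
\end{equation}
For scalar weights $1/D$ on a graph with all in- and out-degrees equal to $D$, we have $\eps=2D^{-1/2}+\sqrt{k/N}$. In general, the first term of $\eps$ is at most $2(N^{-1}\sum_{i,j}|\xi_{ij}|^2_{\HS})^{1/2}$.

\subsection{Controlled dynamics and cost functional}

The $k$ shared inputs, or electrodes, emit a signal $a$ belonging to a given nonempty Borel set $\A\subset L^2([0,T];[-L,L]^k)$. Neuron $i$ receives $I^i_t(a)=\sum_le_{il}a^l_t$, where $e_{il}\in\R^d$ and $\sum_l|e_{il}|\le1$. We compare signals by
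\[
\dd_{\A}(a,a')=\max_l\Big|\int_0^\cdot(a^l_s-a'^l_s)\,ds\Big|_\infty .
\]

A \emph{feedback strategy} is an $\F$-progressive pair $(a,\alpha)$, with $a(\omega)\in\A$ and $\alpha_t\in A^N$. This includes every state feedback for which the closed loop has a strong solution. The state equation is
\begin{equation}\label{state}
dX^i_t=\big(b_i(t,X^i_t,h^i_t,\alpha^i_t)+I^i_t(a)\big)dt+\sigma_i(t,X^i_t,h^i_t,\alpha^i_t)dW^i_t,
\qquad h^i_t=\Pi\sum_j\xi_{ij}\phi_j(X^j_t).
\end{equation}
We shall have $|\phi_j|\le1$, so $\Pi$ has no effect under \ref{N1}. Under \ref{N2} it models a saturating response. The \emph{recording} of the strategy is the random triple $\Rec(a,\alpha)=(h,z,\ell)$, where
\[
z_t=\av_iX^i_t,\qquad
\ell=\av_i\Big(\int_0^Tf_i(t,X^i_t,h^i_t,\alpha^i_t)\,dt+g_i(X^i_T,h^i_T)\Big).
\]
Its norm is $|\Rec|=\av_i\|h^i\|+\|z\|+|\ell|$. The cost is
\[
J(a,\alpha)=\E\big[\ell+G(z)+G_0(a)\big].
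\]

A \emph{protocol} is a strategy in which $a$ is deterministic and each $\alpha^i$ is \emph{local}, that is, $\F^i$-progressive. The mean field system $\bar X$ of a protocol solves \eqref{state} with $h^i$ replaced by the deterministic field
\begin{equation}\label{mf}
\bar h^i_t=\Pi\sum_j\xi_{ij}\,\E\phi_j(\bar X^j_t).
\end{equation}
The processes $\bar X^i$ are independent. Let $\bar z$ and $\bar\ell$ be the expectations of $z$ and $\ell$ computed from $(\bar X,\bar h)$, and set
\[
\bar\Rec(a,\alpha)=(\bar h,\bar z,\bar\ell),\qquad \bar J(a,\alpha)=\bar\ell+G(\bar z)+G_0(a).
\]
These are deterministic functions of the protocol. We compare the three values
\[
V=\inf_{\text{feedback}}J,\qquad V_{\rm pr}=\inf_{\text{protocols}}J,\qquad \bar V=\inf_{\text{protocols}}\bar J .
\]

\subsection{Regularity assumptions and main results}

\begin{assumption}[coefficients]\label{ass:coef}
The maps $b_i,\sigma_i,f_i$ are Borel on $[0,T]\times\R^d\times B\times A$ and continuous in $(x,h,\alpha)$. Moreover $\E|X^i_0|^{4(q+1)}\le L$, and the following hold for all values of the variables.
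\begin{enumerate}[label=\rm(M\arabic*)]
\item\label{M1} (monotonicity)
\begin{align*}
\langle x-x',b_i(t,x,h,\alpha)-b_i(t,x',h',\alpha)\rangle&\le L(|x-x'|^2+|h-h'|^2),\\
|\sigma_i(t,x,h,\alpha)-\sigma_i(t,x',h',\alpha)|&\le L(|x-x'|+|h-h'|).
\end{align*}
\item\label{M2} (growth) $|b_i(t,0,h,\alpha)|+|\sigma_i(t,0,h,\alpha)|\le L$, and
\[
|b_i(t,x,h,\alpha)-b_i(t,x',h,\alpha)|\le L(1+|x|+|x'|)^q|x-x'|.
\]
\item\label{M3} (outputs) $\phi_i\in C^2(\R^d;E)$, $|\phi_i|\le1$, $|D\phi_i|\le L$ and $|\mathcal L_i\phi_i|\le L$, where
$\mathcal L_i\phi_i=D\phi_i\,b_i+\frac12\sum_{p,p'}(\sigma_i\sigma_i^\dagger)_{pp'}\partial_{pp'}\phi_i$.
\item\label{M4} (costs) $f_i$ and $g_i$ are $L$-Lipschitz in $(x,h)$ and bounded by $L$ at $x=0$. The function $G_0$ is bounded and Borel. The function $G:H(\R^d)\to[0,\infty)$ satisfies $G(0)\le L$ and
$|G(z)-G(z')|\le L(1+\|z\|+\|z'\|)\|z-z'\|$.
\end{enumerate}
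\end{assumption}

Fix once and for all a smooth function $\chi_0:\R\to[-2,2]$ with bounded derivatives and $\chi_0(s)=s$ on $[-1,1]$.

\begin{example}[FitzHugh--Nagumo]\label{ex:FHN}
Consider \eqref{FHN} with weights satisfying \ref{N1}, with $y_0^i\in[0,1]$, and with bounded initial moments of order $12$. In the drift of $y$, replace $y$ by its projection on $[0,1]$. This does not change the solution, because outside $[0,1]$ the noise vanishes and the drift points inwards. Both coefficients of the $y$-equation are then bounded and Lipschitz.

Take $E=\R$, $\xi=\kappa$ and $\phi(v,w,y)=\chi_0(y)/2$. Then \ref{M2} holds with $q=2$, and \ref{M3} holds. For \ref{M1}, put $\bar g=2g_{\rm syn}$. Since $v^2+vv'+v'^2\ge\frac34v'^2$,
\begin{multline*}
(v-v')\Big[-\tfrac13(v^3-v'^3)-\bar g(v-V_{\rm rev})h+\bar g(v'-V_{\rm rev})h'\Big]\\
\le-\tfrac14v'^2(v-v')^2+|\bar g|(v-v')^2+|\bar g|(|v'|+|V_{\rm rev}|)|v-v'||h-h'|.
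\end{multline*}
The term containing $|v'|$ is at most $\frac14v'^2(v-v')^2+\bar g^2|h-h'|^2$, which gives \ref{M1}. The tracking cost $G(z)=\int_0^T|z^1_t-v^{\rm ref}_t|^2dt$ of \cite[Section 5]{HV} satisfies \ref{M4}.
\end{example}

Assumptions \ref{ass:net} and \ref{ass:coef} are in force from now on. The first result involves no optimization.

\begin{theorem}[replay]\label{thm:replay}
For every feedback strategy $(a,\alpha)$ there are finitely many families $\alpha[1],\dots,\alpha[M]$ of local controls, and a random index $\nu$, such that
\[
\int_\Omega\Big|\Rec(a,\alpha)(\omega)-\bar\Rec\big(a(\omega),\alpha[\nu(\omega)]\big)\Big|\,\mathbb P(d\omega)\le C\varpi(\eps).
\]
\end{theorem}

In the second term, the realized signal $a(\omega)$ is used as a deterministic input. If $A$ is a single point, the theorem says that the activity under any closed-loop stimulation is predicted by replaying that stimulation in open loop.

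\begin{theorem}[convergence rate]\label{thm:value}
We have
\[
|V-\bar V|+|V_{\rm pr}-\bar V|\le C\varpi(\eps).
\]
A protocol that is $\delta$-optimal for $\bar J$ is $(\delta+C\varpi(\eps))$-optimal for $J$ among all feedback strategies. Conversely, if $(a,\alpha)$ is a $\delta$-optimal feedback strategy, then the random protocol of Theorem \ref{thm:replay} satisfies $\E\bar J(a,\alpha[\nu])\le\bar V+\delta+C\varpi(\eps)$.
\end{theorem}

\begin{theorem}[optimality on every network]\label{thm:lower}
There are universal constants $c,L>0$ with the following property. Let $\kappa$ be a real $N\times N$ matrix and $1\le k\le N$. Take $E=\R^2$, $\xi_{ij}=\kappa_{ij}\mathrm{Id}$, $T=q=1$ and $d=3$.
\begin{enumerate}[label=\rm(\roman*)]
\item Under \ref{N1}, there is a model satisfying Assumption \ref{ass:coef} with $\bar V-V\ge c\,\eps$. If $\kappa$ has zero diagonal, then also $V_{\rm pr}-V\ge c\,\eps$.
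\item Under \ref{N2}, there is such a model with $\bar V-V\ge cN^{-1}\sum_{i,j}\kappa_{ij}^2$.
\end{enumerate}
In each case $b,\sigma,\phi,f,g$ are smooth and do not depend on $i$, $N$, $k$ or $\kappa$.
\end{theorem}

Thus, along a sequence of matrices of operator norm at most $1$, with $k=o(N)$ and a fixed finite-dimensional $E$, we have $V-\bar V\to0$ for all models if and only if $\sum_{i,j}\kappa_{ij}^2=o(N)$.

\begin{remark}[scope]
Optimality is meant over the class of models. Particular models can converge faster, as the smooth convex ones in \cite{JL} do. We do not claim that the rate under \ref{N2} alone is optimal. The constants grow with $T$, so the results do not concern long-time stabilization. Common noise is not covered. Neither is the unbounded conductance noise $\sigma^J$ of \cite{HV}, which is set to zero in the numerical part of that paper.
\end{remark}

\section{Well-posedness and stability}\label{sec:well}

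\subsection{A neuron that chooses its own input}

Let $\Gamma=A\times B\times\{\zeta\in\R^d:|\zeta|\le L\}$. A \emph{free control} for neuron $i$ is an $\F$-progressive, $\Gamma$-valued process $\gamma=(\alpha,\eta,\zeta)$. It is \emph{local} if it is $\F^i$-progressive. It drives the equation
\begin{equation}\label{free}
dX^\gamma_t=\big(b_i(t,X^\gamma_t,\eta_t,\alpha_t)+\zeta_t\big)dt+\sigma_i(t,X^\gamma_t,\eta_t,\alpha_t)dW^i_t,\qquad X^\gamma_0=X_0^i.
\end{equation}
We set $\Lambda_i(\gamma)=(1+|X^\gamma|_\infty)^{q+1}$. Convergence of free controls means convergence in measure for $\mathbb P\otimes(dt+\delta_T)$.

We use the stochastic Gronwall lemma \cite[Theorem 4]{Sch} in the following form. Let $Z,H\ge0$ be continuous and adapted, with $H$ nondecreasing, and let $M$ be a continuous local martingale starting at $0$. If $Z_t\le K\int_0^tZ_sds+H_t+M_t$ on $[0,T]$, then $\E\sup_{s\le t}Z_s^{1/2}\le C(K,T)\,\E H_t^{1/2}$.

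\begin{lemma}\label{lem:free}
Equation \eqref{free} has a unique strong solution, and $\E\Lambda_i(\gamma)^4\le C$. If $\gamma^n\to\gamma$, then $\E|X^{\gamma^n}-X^\gamma|_\infty\to0$. If $\gamma$ and $\gamma'$ have the same component $\alpha$, then
\begin{equation}\label{stab1}
\E\sup_{s\le t}|X^\gamma_s-X^{\gamma'}_s|\le C\,\E\Big[\Big(\int_0^t|\eta_s-\eta'_s|^2ds\Big)^{1/2}+\Lambda_i(\gamma)\Big|\int_0^\cdot(\zeta_s-\zeta'_s)ds\Big|_\infty\Big].
\end{equation}
If in addition $\zeta=\zeta'$, then
\begin{equation}\label{stab2}
\E|X^\gamma_t-X^{\gamma'}_t|^2\le C\int_0^t\E|\eta_s-\eta'_s|^2ds .
\end{equation}
\end{lemma}

\begin{proof}
The coefficients are continuous and locally bounded in $x$, and monotone. They satisfy $\langle x,b_i+\zeta\rangle+|\sigma_i|^2\le C(1+|x|^2)$. These conditions give a unique strong solution \cite[Theorem 3.1.1]{PR}. The moment bound follows from It\^o's formula and the Burkholder--Davis--Gundy and Gronwall inequalities, as in \cite[Theorem 3.1]{HV}.

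Let $\gamma,\gamma'$ be any two free controls, with solutions $X,X'$. Put
\[
I=\int_0^\cdot(\zeta-\zeta')ds,\qquad Z=X-I-X',\qquad
\varrho_s=\big|(b_i,\sigma_i)(s,X_s,\eta_s,\alpha_s)-(b_i,\sigma_i)(s,X_s,\eta_s,\alpha'_s)\big|^2.
\]
In the coefficients, change successively $\alpha$ to $\alpha'$, then $X$ to $X-I$, then $(X-I,\eta)$ to $(X',\eta')$. Since $|I|\le2LT$, It\^o's formula with \ref{M1} and \ref{M2} gives
\[
|Z_t|^2\le C\int_0^t\Big(|Z_s|^2+\varrho_s+(1+|X_s|)^{2q}|I_s|^2+|\eta_s-\eta'_s|^2\Big)ds+M_t,
\]
where $M$ is a martingale. If $\alpha=\alpha'$, then $\varrho=0$. The stochastic Gronwall lemma then gives \eqref{stab1}, and the ordinary one gives \eqref{stab2}. For $\gamma'=\gamma^n\to\gamma$, the three forcing terms tend to $0$ in measure and are bounded by $C\Lambda_i(\gamma)^2$. The stochastic Gronwall lemma and dominated convergence give the continuity statement.
\end{proof}

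The system \eqref{state} is monotone on $\R^{Nd}$, because $\sum_i|h^i-h'^i|^2\le L^2\sum_i|x^i-x'^i|^2$. It is therefore well posed, and $X^i$ is the solution of \eqref{free} for the free control $(\alpha^i,h^i,I^i(a))$. The mean field system is also well posed: by \eqref{stab2}, some iterate of the map on $C([0,T];B^N)$ defined by \eqref{mf} is a contraction.

\subsection{Propagation of errors through the network}

\begin{lemma}\label{lem:gronwall}
Let $m_i:[0,T]\to[0,\infty)$ be nondecreasing, and let $\delta_i:[0,T]\to L^2(\Omega;E)$ be continuous. Put $n_i(t)=\|(\xi\delta(t))_i\|_{L^2(\Omega)}$. Suppose that, for some $P_i\ge0$ and $K\ge1$,
\[
\|\delta_i(t)\|_{L^2(\Omega)}\le\min\{2,Lm_i(t)\},\qquad m_i(t)\le P_i+K\Big(\int_0^tn_i^2\,ds\Big)^{1/2}.
\]
Then $\av_i\big(m_i(T)+\|n_i\|\big)\le C_K\,\varpi(\av_iP_i)$, where $C_K$ depends only on $K,L,T$.
\end{lemma}

\begin{proof}
Assume \ref{N1}. We have $n_i\le L\sum_j|\xi_{ij}|m_j$. Since $m_j$ is nondecreasing, for any $\lambda>0$,
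\[
\Big(\int_0^tm_j^2\Big)^{1/2}\le\Big(m_j(t)\int_0^tm_j\Big)^{1/2}\le\lambda m_j(t)+\frac1\lambda\int_0^tm_j .
\]
Put $m=\av_im_i$ and take $\lambda=1/(2KL)$. Minkowski's inequality and the bound on column sums give
\[
m(t)\le\av_iP_i+\tfrac12m(t)+2K^2L^2\int_0^tm .
\]
Gronwall's lemma bounds $m(T)$, and $\av_i\|n_i\|\le Cm(T)$.

Now assume \ref{N2}. Since $\min\{2,LP_i\}^2\le2LP_i$,
\[
\|\delta_i(t)\|_{L^2(\Omega)}^2\le4LP_i+2L^2K^2\int_0^tn_i^2 .
\]
Also $\av_in_i^2\le\av_i\|\delta_i\|_{L^2(\Omega)}^2$. Gronwall's lemma gives $\av_in_i(t)^2\le C_K\av_iP_i$ for all $t$. The claim follows by the Cauchy--Schwarz inequality.
\end{proof}

For protocols, the usual synchronous coupling gives propagation of chaos.

\begin{proposition}\label{prop:easy}
For every protocol, $\E|\Rec-\bar\Rec|+|J-\bar J|\le C\varpi(\eps)$.
\end{proposition}

\begin{proof}
Take $m_i(t)=\sup_{s\le t}\|X^i_s-\bar X^i_s\|_{L^2(\Omega)}$ and $\delta_i=\phi_i(X^i)-\phi_i(\bar X^i)$. By independence of the $\bar X^j$,
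\[
\E\Big|\sum_j\xi_{ij}\big(\phi_j(\bar X^j_t)-\E\phi_j(\bar X^j_t)\big)\Big|^2\le(\rin_i)^2 .
\]
Hence $\|h^i_t-\bar h^i_t\|_{L^2(\Omega)}\le n_i(t)+\rin_i$. By \eqref{stab2}, Lemma \ref{lem:gronwall} applies with $P_i=C\rin_i$. Averages of independent variables with bounded variances fluctuate by $O(N^{-1/2})$ in $L^2$. Therefore
\[
\av_i\E\|h^i-\bar h^i\|+\big(\E\|z-\bar z\|^2\big)^{1/2}+\E|\ell-\bar\ell|\le C\varpi(\eps).
\]
Since $\E\|z\|^2+\|\bar z\|^2\le C$, condition \ref{M4} gives the same bound for $\E|G(z)-G(\bar z)|$.
\end{proof}

\section{A maximal inequality for supermartingales}\label{sec:chain}

\subsection{Generic chaining}

Let $(\Theta,\dd)$ be a finite pseudometric space. A sequence of successively finer partitions $(\mathcal P_n)_{n\ge0}$ is \emph{admissible} if $|\mathcal P_0|=1$ and $|\mathcal P_n|\le2^{2^n}$. Let $\mathcal P_n(\theta)$ be the cell containing $\theta$. Talagrand's functional is
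\[
\gamma_2(\Theta,\dd)=\inf_{(\mathcal P_n)}\max_\theta\sum_{n\ge0}2^{n/2}\operatorname{diam}\mathcal P_n(\theta).
\]
We use three standard facts \cite[Chapter 2]{Ta}, in which $c_*$ is a universal constant.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\gamma_2(\Theta,\dd+\dd')\le c_*\big(\gamma_2(\Theta,\dd)+\gamma_2(\Theta,\dd')\big)$.
\item\label{T2} $\gamma_2(\Theta,\dd)\le c_*\int_0^\infty\sqrt{\log\mathcal N(r)}\,dr$, where $\mathcal N(r)$ is the covering number at radius $r$.
\item\label{T3} (Majorizing measure theorem.) If $\Theta$ is a finite subset of a Hilbert space with isonormal Gaussian process $\mathfrak g$, then $\gamma_2(\Theta)\le c_*\E\max_\theta\mathfrak g(\theta)$.
\end{enumerate}
For a Hilbert--Schmidt operator $S$ we have $\E\sup_{|u|\le1}\mathfrak g(Su)\le|S|_{\HS}$. So \ref{T3} implies
\begin{equation}\label{width}
\Theta\subset\Big\{\sum\nolimits_jS_ju_j:\ |u_j|\le1\Big\}\quad\Longrightarrow\quad\gamma_2(\Theta)\le c_*\sum\nolimits_j|S_j|_{\HS}.
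\end{equation}

The next theorem assumes no bound on quadratic variations.

\begin{theorem}\label{thm:chain}
Let $Y^i(\theta)$, for $1\le i\le N$ and $\theta\in\Theta$, be continuous supermartingales on $[0,1]$ in a common filtration, with $\E\sup_t|Y^i_t(\theta)|<\infty$. Suppose that $\langle Y^i(\theta),Y^j(\theta')\rangle=0$ whenever $i\ne j$. Suppose also that, for a random variable $\Xi\ge0$,
\[
\sum_i\sup_t|Y^i_t(\theta)-Y^i_t(\theta')|^2\le\Xi^2\,\dd(\theta,\theta')^2\qquad\text{a.s., for all }\theta,\theta'.
\]
Then
\[
\E\max_\theta\sum_i\big(Y^i_1(\theta)-Y^i_0(\theta)\big)\le54\,\|\Xi\|_{L^2}\,\gamma_2(\Theta,\dd).
\]
\end{theorem}

\begin{proof}
Subtracting the initial values at most doubles $\Xi$. By scaling, it is enough to prove the bound $27\gamma_2(\Theta,\dd)$ when all the processes start at $0$ and $\E\Xi^2\le1$. Write $Y^i(\theta)=M^i(\theta)-K^i(\theta)$ for the Doob--Meyer decomposition. Here $M^i(\theta)$ is a continuous martingale and $K^i(\theta)$ is continuous and nondecreasing.

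Fix an admissible sequence for which the sums defining $\gamma_2$ are finite, and choose a point in each cell. Given $\theta$, let $\theta_n$ be the chosen point of $\mathcal P_n(\theta)$. For $n\ge1$ put $D_n=\operatorname{diam}\mathcal P_{n-1}(\theta)$, so that $\dd(\theta_n,\theta_{n-1})\le D_n$. Let $n_*$ be the last $n$ with $D_n>0$, or $0$ if there is none. Then $Y^i(\theta_{n_*})=Y^i(\theta)$. For $1\le n\le n_*$ set $\beta_n=2^{n/2}/D_n$.

\smallskip\noindent\textit{Step 1: a concave modification of the increments.}
Fix $i$ and omit it from the notation. Define the continuous adapted processes
\[
\Delta_n=Y(\theta_n)-Y(\theta_{n-1}),\qquad w_n(t)=\sup_{r\le t}|\Delta_n(r)|,\qquad s_n=\sum_{j=1}^n\beta_jw_j,\qquad s_0=0,
\]
and
\[
p_n=e^{-s_{n-1}-s_n-\beta_n\Delta_n},\qquad
\psi_n=\int_0^{\Delta_n}e^{-s_{n-1}-s_n-\beta_nx}\,dx .
\]
For $|x|\le w_n$, the number $s_{n-1}+s_n+\beta_nx$ lies in $[2s_{n-1},2s_n]$. Thus $e^{-2s_n}\le p_n\le e^{-2s_{n-1}}$, and
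\begin{equation}\label{weights}
1\ge p_1\ge p_2\ge\dots\ge p_{n_*}\ge0,\qquad|\psi_n|\le w_n,\qquad|\Delta_n-\psi_n|\le2s_nw_n .
\end{equation}
The processes $s_n$ are nondecreasing, so It\^o's formula gives
\[
d\psi_n=p_n\,d\Delta_n-\tfrac12\beta_np_n\,d\langle\Delta_n\rangle-\psi_n\,d(s_{n-1}+s_n).
\]
The integral of the last term is at most $2s_n(1)w_n(1)$ in absolute value. Using \eqref{weights} and $p_n\ge p_n^2$, we obtain
\begin{equation}\label{link}
\Delta_n(1)\le\int_0^1p_n\,d\Delta_n-\frac{\beta_n}2\int_0^1p_n^2\,d\langle\Delta_n\rangle+4s_n(1)w_n(1).
\end{equation}

\smallskip\noindent\textit{Step 2: the finite variation parts.}
Insert \eqref{link} into $Y_1(\theta)=Y_1(\theta_0)+\sum_n\Delta_n(1)$. With $p_0=1$ and $p_{n_*+1}=0$, the terms involving the processes $K$ add up to
\[
-\sum_{n=0}^{n_*}\int_0^1(p_n-p_{n+1})\,dK(\theta_n).
\]
This is nonpositive by \eqref{weights}. Now restore the index $i$ and set
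\[
R_n=\sum_i\int_0^\cdot p^i_n\,d\big(M^i(\theta_n)-M^i(\theta_{n-1})\big).
\]
By orthogonality, $\langle R_n\rangle=\sum_i\int(p_n^i)^2d\langle\Delta^i_n\rangle$. Hence
\begin{equation}\label{sum}
\sum_iY^i_1(\theta)\le\sum_iM^i_1(\theta_0)+\sum_{n=1}^{n_*}\Big(R_n(1)-\frac{\beta_n}2\langle R_n\rangle_1+4\sum_is^i_n(1)w^i_n(1)\Big).
\end{equation}

\smallskip\noindent\textit{Step 3: summation.}
By hypothesis $\sum_iw^i_n(1)^2\le\Xi^2D_n^2$. The Cauchy--Schwarz inequality gives
\[
\sum_is^i_n(1)w^i_n(1)\le\Xi^2\sum_{j\le n}\beta_jD_jD_n=\Xi^2D_n\sum_{j\le n}2^{j/2}\le4\,\Xi^2\,2^{n/2}D_n .
\]
The pair $(\beta_n,R_n)$ depends on $\theta$ only through the cell $\mathcal P_n(\theta)$. Summing over the cells for which it is defined, put
\[
Z=\sum_{n\ge1}2^{-2^{n+1}}\sum_{\text{cells of }\mathcal P_n}\exp\Big(\beta_nR_n(1)-\frac{\beta_n^2}2\langle R_n\rangle_1\Big).
\]
Each exponential has expectation at most $1$, so $\E Z\le\sum_{n\ge1}2^{-2^n}\le1$. Simultaneously for all $\theta$ and $n$,
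\[
R_n(1)-\frac{\beta_n}2\langle R_n\rangle_1\le\frac{2^{n+1}+Z}{\beta_n}\le(2+Z)\,2^{n/2}D_n .
\]
The point $\theta_0$ does not depend on $\theta$, and $\E M^i_1(\theta_0)=0$. Therefore \eqref{sum} yields
\[
\E\max_\theta\sum_iY^i_1(\theta)\le\E\big(2+Z+16\,\Xi^2\big)\,\sqrt2\,\max_\theta\sum_{n\ge0}2^{n/2}\operatorname{diam}\mathcal P_n(\theta).
\]
Since $19\sqrt2<27$, taking the infimum over admissible sequences completes the proof.
\end{proof}

\subsection{Decoupling of control problems}

Let $\dd_0,\dots,\dd_N$ be pseudometrics on a finite set $\Theta$, and put $\dd^2=N\dd_0^2+\sum_{i=1}^N\dd_i^2$. For each $i$ and $\theta$, let $F_i(\theta,\gamma)$ be a real Borel function of the paths of $\gamma$ and $X^\gamma$. Define
\[
v_i(\theta)=\inf_{\gamma\text{ local}}\E F_i(\theta,\gamma).
\]
The next result bounds the gain of a controller who sees all the noises and chooses $\theta$ with hindsight.

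\begin{proposition}\label{prop:decouple}
Suppose that $|F_i(\theta,\gamma)|\le C_1\Lambda_i(\gamma)$ for some finite $C_1$, that $F_i(\theta,\gamma^n)\to F_i(\theta,\gamma)$ in probability whenever $\gamma^n\to\gamma$, and that
\[
|F_i(\theta,\gamma)-F_i(\theta',\gamma)|\le\dd_i(\theta,\theta')+\Lambda_i(\gamma)\,\dd_0(\theta,\theta').
\]
Then, for all free controls $\gamma^1,\dots,\gamma^N$,
\[
\E\max_\theta\sum_i\big(v_i(\theta)-F_i(\theta,\gamma^i)\big)\le C\,\gamma_2(\Theta,\dd),
\]
where $C$ does not depend on $C_1$.
\end{proposition}

\begin{proof}
\textit{Step 1: finitely many decisions.}
A progressive process with values in a separable metric space is a limit in measure of adapted step processes with finitely many values \cite[Lemma 3.2.6]{Kr}. Its value at $T$ can be approximated separately. Since $\E\Lambda_i^4\le C$, the corresponding variables $F_i$ converge in $L^1$.

We may therefore assume that there are times $0=t_0<\dots<t_n=T$ and a finite set $\Gamma_0\subset\Gamma$ such that each $\gamma^i$ is $\Gamma_0$-valued and constant on each $[t_r,t_{r+1})$. Write $\gamma^i_r=\gamma^i_{t_r}$ for $0\le r\le n$. Let $\omega^i_0=(X^i_0,U^i)$, and for $r\ge1$ let $\omega^i_r$ be the path of increments of $W^i$ on $[t_{r-1},t_r]$. Each $\gamma_r^i$ is a Borel function of $(\omega^j_{r'})_{j\le N,\,r'\le r}$.

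For a deterministic sequence $\mathbf g\in\Gamma_0^{n+1}$, the variables $F_i(\theta,\mathbf g)$ and $\Lambda_i(\mathbf g)$ are Borel functions of $(\omega^i_0,\dots,\omega^i_n)$. Pathwise uniqueness, applied on successive intervals, shows that $X^{\gamma^i}=X^{\mathbf g}$ almost surely on $\{\gamma^i=\mathbf g\}$.

\smallskip\noindent\textit{Step 2: dynamic programming for one neuron.}
Fix $i$ and $\theta$. Starting from $Q^+_n=F_i(\theta,\mathbf g)$, define backwards
\[
Q^-_r(\mathbf g_{<r},\omega^i_{\le r})=\min_{\mathbf g_r\in\Gamma_0}Q^+_r(\mathbf g_{\le r},\omega^i_{\le r}),\qquad
Q^+_{r-1}(\mathbf g_{<r},\omega^i_{<r})=\int Q^-_r\ d\,\mathrm{Law}(\omega^i_r).
\]
The number $Q^+_{-1}$ is the expected cost of the local control that always picks the first minimizer. Hence $Q^+_{-1}\ge v_i(\theta)$.

\smallskip\noindent\textit{Step 3: continuous interpolation.}
The quantity to be bounded depends only on the law of the independent array $(\omega^i_r)$. We may thus realize $\omega^i_r$ as a Borel function of $\tilde W^i_{2r+1}-\tilde W^i_{2r}$, where the $\tilde W^i$ are independent real Brownian motions with joint filtration $(\mathcal G_s)$.

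Evaluate $Q_r^\pm$ along the actual decisions $\gamma^i$. Define $S^i_s(\theta)=\E[Q^-_r\mid\mathcal G_s]$ for $s\in[2r,2r+1]$. On $[2r+1,2r+2]$, let $S^i(\theta)$ move linearly from $Q^-_r$ to $Q^+_r$. Both endpoints are $\mathcal G_{2r+1}$-measurable, and $Q^+_r\ge Q^-_r$. Moreover $\E[Q_r^-\mid\mathcal G_{2r}]=Q^+_{r-1}$. So $S^i(\theta)$ is a continuous submartingale with
\[
S^i_0(\theta)\ge v_i(\theta),\qquad S^i_{2n+2}(\theta)=F_i(\theta,\gamma^i).
\]
On each of the finitely many $\mathcal G_{2r}$-measurable events $\{\gamma^i_{<r}=\mathbf g_{<r}\}$, the variable $Q^-_r$ coincides with a function of $\tilde W^i$ alone. The martingale part of $S^i(\theta)$ is therefore a stochastic integral against $\tilde W^i$. In particular, processes with different indices $i$ are orthogonal.

\smallskip\noindent\textit{Step 4: dependence on $\theta$.}
Repeat Steps 2 and 3 with $\Lambda_i^4$ in place of $F_i$ and with maxima in place of minima. This gives a continuous nonnegative supermartingale $\Sigma^i$. Its initial value is $\E\Lambda_i(\gamma)^4$ for some local $\gamma$, so $\Sigma^i_0\le C$. We have
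\[
|S^i_s(\theta)-S^i_s(\theta')|\le\dd_i(\theta,\theta')+(\Sigma^i_s)^{1/4}\dd_0(\theta,\theta'),\qquad|S^i_s(\theta)|\le C_1(\Sigma^i_s)^{1/4}.
\]
Indeed, these bounds hold for the terminal data and every $\mathbf g$. They survive minimization, because $|\min\varphi-\min\varphi'|\le\max|\varphi-\varphi'|$. They survive integration and linear interpolation, because $x\mapsto x^{1/4}$ is concave.

The inequality $\mathbb P(\sup_s\Sigma^i_s\ge x)\le\Sigma^i_0/x$ gives $\E\sup_s(\Sigma^i_s)^{1/2}\le2(\Sigma_0^i)^{1/2}\le C$. After rescaling time, Theorem \ref{thm:chain} applies to $Y^i=-S^i$ with
\[
\Xi^2=2+2\av_i\sup_s(\Sigma^i_s)^{1/2},
\]
and gives the result.
\end{proof}

\section{Replay of a feedback: proof of Theorems \ref{thm:replay} and \ref{thm:value}}\label{sec:proof}

To a free control $\gamma$ of neuron $i$, with solution $X=X^\gamma$, we associate two outputs:
\begin{align*}
u_i(\gamma)_t&=\phi_i(X_0)+\int_0^t\big(\mathcal L_i\phi_i(s,X_s,\eta_s,\alpha_s)+D\phi_i(X_s)\zeta_s\big)ds,\\
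o_i(\gamma)_t&=\Big(X_0+\int_0^t\big(b_i(s,X_s,\eta_s,\alpha_s)+\zeta_s\big)ds,\ \int_0^Tf_i(s,X_s,\eta_s,\alpha_s)ds+g_i(X_T,\eta_T)\Big).
\end{align*}
These are $\phi_i(X)$ and $X$ with their martingale parts removed, together with the cost, viewed as a constant path. By Assumption \ref{ass:coef}, there is a constant $C_0=C_0(L,q,T)$ such that
\begin{equation}\label{outputs}
\|u_i(\gamma)\|_{H^1}\le C_0,\qquad\|o_i(\gamma)\|_{H^1}\le C_0\Lambda_i(\gamma).
\end{equation}
Moreover $\E u_i(\gamma)_t=\E\phi_i(X_t)$, and the first component of $\E o_i(\gamma)_t$ is $\E X_t$.

A \emph{profile} is a deterministic triple $\pi=(\hat h,\hat a,\hat o)$, where $\hat a\in\A$, $\hat o\in H(\R^{d+1})$, and $\hat h=\xi\hat u$ for some paths with $\|\hat u_j\|_{H^1}\le C_0$. The error made by neuron $i$ in following the inputs of $\pi$ is
\[
\mathcal E_i(\pi,\gamma)=\|\eta-\Pi\hat h_i\|+\Lambda_i(\gamma)\Big|\int_0^\cdot\big(\zeta_s-I^i_s(\hat a)\big)ds\Big|_\infty .
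\]
Let $\boldsymbol\gamma=(\gamma^i)$ be a family of local free controls, with outputs $u=(u_i(\gamma^i))_i$ and $o_i=o_i(\gamma^i)$. Its \emph{defect} is
\[
P(\pi,\boldsymbol\gamma)=\av_i\E\mathcal E_i(\pi,\gamma^i)+\av_i\|(\xi\E u)_i-\hat h_i\|+\|\av_i\E o_i-\hat o\| .
\]
Let $\Phi(\pi)$ be the infimum of the defect over all such families.

\begin{proof}[Proof of Theorem \ref{thm:replay}]
We show that a profile with small $\Phi$ is nearly realized by a protocol, and that the profile produced by a feedback has small $\Phi$.

\smallskip\noindent\textit{Step 1: from a small defect to a protocol.}
Let $\boldsymbol\gamma=(\alpha,\eta,\zeta)$ be a local family, and let $a\in\A$ be deterministic. We claim that the mean field system of the protocol $(a,\alpha)$ satisfies
\begin{equation}\label{repair}
\av_i\|\bar h^i-\Pi\hat h_i\|+\|(\bar z,\bar\ell)-\hat o\|\le C\,\varpi\big(P(\pi,\boldsymbol\gamma)+\dd_{\A}(a,\hat a)\big).
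\end{equation}
Put $m_i(t)=\E\sup_{s\le t}|X^{\gamma^i}_s-\bar X^i_s|$ and $\delta_i(t)=\E\phi_i(X^{\gamma^i}_t)-\E\phi_i(\bar X^i_t)$. With the notation of Lemma \ref{lem:gronwall},
\begin{equation}\label{field}
|\bar h^i_t-\Pi\hat h_i(t)|\le|(\xi\E u)_i(t)-\hat h_i(t)|+n_i(t).
\end{equation}
Apply \eqref{stab1} to $\gamma^i$ and $(\alpha^i,\bar h^i,I^i(a))$. This gives the hypothesis of Lemma \ref{lem:gronwall} with
\[
P_i=C\big(\E\mathcal E_i(\pi,\gamma^i)+\|(\xi\E u)_i-\hat h_i\|+\dd_{\A}(a,\hat a)\big).
\]
That lemma and \eqref{field} bound $\av_i\big(m_i(T)+\|\bar h^i-\Pi\hat h_i\|\big)$ by the right-hand side of \eqref{repair}. Finally, by \ref{M4},
\[
\|(\bar z,\bar\ell)-\av_i\E o_i\|\le C\av_i\big(m_i(T)+\E\|\eta^i-\Pi\hat h_i\|+\|\Pi\hat h_i-\bar h^i\|\big).
\]
This proves \eqref{repair}. The same two lemmas show that $a\mapsto\bar\Rec(a,\alpha)$ is continuous for $\dd_{\A}$, so the integrand in the theorem is measurable.

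\smallskip\noindent\textit{Step 2: duality.}
For fixed $i$ and $\pi$, the set of triples $\big(\E\mathcal E_i(\pi,\gamma),\E u_i(\gamma),\E o_i(\gamma)\big)$ with $\gamma$ local is convex. To mix two local controls with weights $p$ and $1-p$, use the first on $\{U^i<p\}$ and the second on the complement, with $U^i$ rescaled to be uniform in each case.

Write each norm in the last two terms of $P$ as a maximum over a unit ball, which is weakly compact. For a function that is affine in each of two variables, both ranging over convex sets, $\inf\max=\max\inf$ provided that the second set is compact and the function is continuous on it \cite{Fan}. Hence there are multipliers $\lambda_i(\pi)\in H(E)$ and $\mu(\pi)\in H(\R^{d+1})$, of norm at most $1$, such that
\begin{equation}\label{dual}
\Phi(\pi)=\av_iv_i(\pi)-\av_i\langle\lambda_i(\pi),\hat h_i\rangle-\langle\mu(\pi),\hat o\rangle .
\end{equation}
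Here $v_i(\pi)=\inf_{\gamma\text{ local}}\E F_i(\pi,\gamma)$, with
\[
F_i(\pi,\gamma)=\mathcal E_i(\pi,\gamma)+\big\langle(\xi^*\lambda(\pi))_i,u_i(\gamma)\big\rangle+\big\langle\mu(\pi),o_i(\gamma)\big\rangle,
\]
where $(\xi^*\lambda)_i=\sum_j\xi_{ji}^*\lambda_j$ and the brackets are those of $H$. Fix such multipliers for each profile.

\smallskip\noindent\textit{Step 3: complexity of the set of profiles.}
Let $\Theta$ be any finite set of profiles. We check the hypotheses of Proposition \ref{prop:decouple}. The bound $|F_i|\le C_1\Lambda_i$ follows from \eqref{outputs}. Continuity in $\gamma$ follows from Lemma \ref{lem:free}, the continuity of the coefficients, and dominated convergence along subsequences. By \eqref{outputs}, the Lipschitz bound holds with
\begin{align*}
\dd_i(\pi,\pi')&=\|\hat h_i-\hat h'_i\|+C_0\|\iota^*(\xi^*(\lambda-\lambda'))_i\|_{H^1},\\
\dd_0(\pi,\pi')&=\dd_{\A}(\hat a,\hat a')+C_0\|\iota^*(\mu-\mu')\|_{H^1}.
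\end{align*}
Thus $\dd$ is bounded by a sum of four pseudometrics, and by \ref{T1} we may treat them separately.
\begin{itemize}
\item In $H(E)^N$ we have $\hat h=\sum_jS_j\hat u_j$, where $S_ju=(\xi_{ij}u)_i$. By \eqref{HS}, $|S_j|_{\HS}=\tau\rout_j$. By \eqref{width}, the contribution to $\gamma_2$ is at most $C\sum_j\rout_j$.
\item In $H^1(E)^N$ we have $(\iota^*(\xi^*\lambda)_j)_j=\sum_iS_i'\lambda_i$, where $S_i'$ is the adjoint of the map $u\mapsto\sum_j\xi_{ij}u_j$ from $H^1(E)^N$ to $H(E)$. By \eqref{HS}, $|S'_i|_{\HS}=\tau\rin_i$. The contribution is at most $C\sum_i\rin_i$.
\item The $L$-Lipschitz functions on $[0,T]$ that vanish at $0$ are covered by $e^{C/r}$ uniform balls of radius $r$. Hence $\log\mathcal N(r)\le Ck/r$ for $\dd_{\A}$, and the diameter is at most $2LT$. By \ref{T2}, the contribution of $\sqrt N\,\dd_{\A}$ is at most $C\sqrt{Nk}$.
\item The inclusion $\iota$ on $H^1(\R^{d+1})$ is Hilbert--Schmidt. By \eqref{width}, the contribution of $\mu$ is at most $C\sqrt N$.
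\end{itemize}
Altogether $\gamma_2(\Theta,\dd)\le CN\eps$. Therefore, for all free controls $\gamma^i$,
\begin{equation}\label{hindsight}
\E\max_{\pi\in\Theta}\av_i\big(v_i(\pi)-F_i(\pi,\gamma^i)\big)\le C\eps .
\end{equation}

\smallskip\noindent\textit{Step 4: the profile produced by a feedback.}
Let $(a,\alpha)$ be a feedback strategy, and put $\gamma^i=(\alpha^i,h^i,I^i(a))$, so that $X^{\gamma^i}=X^i$. Write $u_i=u_i(\gamma^i)$ and $o_i=o_i(\gamma^i)$. All the spaces involved are separable. Approximating $(u,a,\av_io_i)$ by simple random variables, we find a random profile $\boldsymbol\pi=(\hat h,\hat a,\hat o)$, with values in a finite set $\Theta$, such that
\begin{equation}\label{round}
\E\Big[\av_i\|(\xi u)_i-\hat h_i\|+\av_i\Lambda_i(\gamma^i)\,\dd_{\A}(a,\hat a)+\|\av_io_i-\hat o\|\Big]\le\eps .
\end{equation}
The martingales $\phi_j(X^j)-u_j$ are stochastic integrals against the different $W^j$, with bounded second moments. Hence
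\[
\E\Big\|\sum_j\xi_{ij}\big(\phi_j(X^j)-u_j\big)\Big\|^2\le C(\rin_i)^2 .
\]
In the same way, $\E\|(z,\ell)-\av_io_i\|^2\le C/N$. Together with \eqref{round}, this gives
\begin{equation}\label{close}
\E\Big[\av_i\|h^i-\Pi\hat h_i\|+\|(z,\ell)-\hat o\|\Big]\le C\eps .
\end{equation}
In particular, $\E\av_i\mathcal E_i(\boldsymbol\pi,\gamma^i)\le C\eps$.

Evaluate the deterministic identity \eqref{dual} at $\pi=\boldsymbol\pi(\omega)$, and add and subtract $\av_iF_i(\boldsymbol\pi,\gamma^i)$. Since the multipliers have norm at most $1$,
\[
\Phi(\boldsymbol\pi)\le\max_{\pi\in\Theta}\av_i\big(v_i(\pi)-F_i(\pi,\gamma^i)\big)+\av_i\mathcal E_i(\boldsymbol\pi,\gamma^i)+\av_i\|(\xi u)_i-\hat h_i\|+\|\av_io_i-\hat o\| .
\]
By \eqref{hindsight} and \eqref{round}, we conclude that $\E\Phi(\boldsymbol\pi)\le C\eps$.

\smallskip\noindent\textit{Step 5: conclusion.}
Write $\Theta=\{\pi_1,\dots,\pi_M\}$, and define $\nu$ by $\boldsymbol\pi=\pi_\nu$. For each $m\le M$, choose a local family whose defect for $\pi_m$ is at most $\Phi(\pi_m)+\eps$. Let $\alpha[m]$ be its first component. For each $\omega$, apply \eqref{repair} to the protocol $(a(\omega),\alpha[\nu(\omega)])$, and then take expectations. By \eqref{close} and the concavity of $\varpi$, the integral in the theorem is at most
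\[
C\eps+C\varpi\big(\E\Phi(\boldsymbol\pi)+\eps+\E\,\dd_{\A}(a,\hat a)\big)\le C\varpi(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Every protocol has $\|\bar z\|\le C$. It follows that $G(\bar z)\le G(z)+C\|z-\bar z\|$ for every $z$. Indeed, if $\|z-\bar z\|\le1$ this is the local Lipschitz bound, and otherwise it follows from $G(z)\ge0$ and $G(\bar z)\le C$.

Theorem \ref{thm:replay} now gives, for every feedback strategy,
\[
\bar V\le\E\bar J(a,\alpha[\nu])\le J(a,\alpha)+C\varpi(\eps).
\]
On the other hand, $V\le V_{\rm pr}$, and Proposition \ref{prop:easy} gives $|J-\bar J|\le C\varpi(\eps)$ for all protocols. All the assertions follow from these inequalities.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Optimality of the rate: proof of Theorem \ref{thm:lower}}

(i) Split the neurons into $k$ groups, each of size at least $N/(2k)$, and let $l(i)$ be the group of $i$. Take $A=[-1,1]^2$, $\A=L^2([0,1];[-1,1]^k)$, $X^i_0=0$ and
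\[
dX^i_t=\big(dW^i_t,\ \alpha^{i,2}_tdt,\ a^{l(i)}_tdt\big).
\]
Choose
\[
\phi(x)=\tfrac13\big(\sin x_1,\chi_0(x_2)\big),\quad f=\alpha^1h_1,\quad g=\sin(x_1)\big(h_2+\chi_0(x_3)\big),\quad G=G_0=0 .
\]
Assumption \ref{ass:coef} holds with a universal $L$. The last two coordinates of $X^i$ stay in $[-1,1]$, where $\chi_0$ is the identity.

Put $S^i_t=\sin W^i_t$, which is centered. In the mean field system, $\bar h^i_1=0$, while $\bar h^i_2$ and the third coordinate are deterministic. Hence $\bar J=0$ for all protocols, and $\bar V=0$.

Since $\E[S^i_1\mid\mathcal F_t]=e^{-(1-t)/2}S^i_t$, every feedback strategy satisfies
\[
NJ=\E\int_0^1\Big[\frac13\sum_i\alpha^{i,1}_t\sum_j\kappa_{ij}S^j_t
+e^{-(1-t)/2}\Big(\frac13\sum_j\alpha^{j,2}_t\sum_i\kappa_{ij}S^i_t+\sum_la^l_t\sum_{l(i)=l}S^i_t\Big)\Big]dt .
\]
Choose each control equal to minus the sign of the sum that it multiplies. The variables $S^j_t$ are independent, identically distributed and symmetric. Conditioning on their signs, and using the Jensen and Khintchine inequalities, we get
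\begin{equation}\label{khintchine}
\E\Big|\sum_jx_jS^j_t\Big|\ge c\Big(\sum_jx_j^2\Big)^{1/2},\qquad t\in[\tfrac12,1].
\end{equation}
Therefore
\[
NV\le-c\Big(\sum_i\rin_i+\sum_j\rout_j+k\sqrt{N/(2k)}\Big),
\]
which gives $V\le-c\,\eps$ after decreasing $c$. If $\kappa_{ii}=0$ and the strategy is a protocol, every term in the formula for $NJ$ has mean zero by independence. Then $V_{\rm pr}=0$.

(ii) Use the same model with $\phi=\frac13(\sin x_1,0)$ and $g=0$. Again $\bar V=0$. With $Z^i_t=\frac13\sum_j\kappa_{ij}S^j_t$, we now have
\[
V=-\av_i\int_0^1\E\min\{1,|Z^i_t|\}\,dt .
\]
Let $\rho_i=(\sum_j\kappa_{ij}^2)^{1/2}$. Then $\rho_i\le1$ by \ref{N2}, and $\E|Z^i_t|^2\le\rho_i^2$. By \eqref{khintchine} and the Paley--Zygmund inequality, $\mathbb P(|Z^i_t|\ge c\rho_i)\ge c$ for $t\ge\frac12$. Decreasing $c$ again, we get $V\le-c\av_i\rho_i\le-c\av_i\rho_i^2$.\qed

\subsection{Networks of FitzHugh--Nagumo neurons}

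Consider \eqref{FHN} as in Example \ref{ex:FHN}, with i.i.d.\ initial states, one electrode and no individual control. Let $\kappa$ be $1/D$ times the adjacency matrix of a directed graph whose in- and out-degrees all equal $D$. For $a\in\A$, let $\bar v[a]$ be the mean voltage of the McKean--Vlasov equation obtained by replacing $\sum_j\kappa_{ij}y^j$ with $\E y$. This is the equation of \cite{HV} with $\sigma^J=0$.

\begin{corollary}
There is a constant $C$, independent of $N$, $D$ and the graph, such that every feedback current satisfies
\[
\E\big\|\av_iv^i-\bar v[a]\big\|\le CD^{-1/2}.
\]
Moreover, any minimizer over $\A$ of $\int_0^T|\bar v[a]_t-v^{\rm ref}_t|^2dt+G_0(a)$ is $CD^{-1/2}$-optimal for the network among all feedback currents.
\end{corollary}

\begin{proof}
The rows of $\kappa$ sum to $1$. Hence independent copies of the McKean--Vlasov solution solve the mean field system, which has a unique solution. Since $\eps\le3D^{-1/2}$, the claims follow from Theorems \ref{thm:replay} and \ref{thm:value}.
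\end{proof}

\subsection{Lipschitz interactions}

Smoothness of the interaction is needed only for the rate. Let $\kappa$ be a real matrix satisfying \ref{N1}, and let $\eps$ be defined by \eqref{eps} with $\xi=\kappa$. Take as fields the signed measures
\[
h^i_t=\sum_j\kappa_{ij}\delta_{X^j_t},\qquad\bar h^i_t=\sum_j\kappa_{ij}\,\mathrm{Law}(\bar X^j_t).
\]
Let $B$ now be the set of signed measures of total variation at most $1$. Equip it with the norm given by the supremum over $1$-Lipschitz test functions bounded by $1$.

\begin{corollary}\label{cor:lip}
In this setting, suppose that Assumption \ref{ass:coef} holds without \ref{M3}. For every $r\in(0,1)$ there is a constant $C_r$, independent of $N$, $k$ and $\kappa$, such that
\[
|V-\bar V|+|V_{\rm pr}-\bar V|\le Cr+C_r\eps .
\]
In particular, both gaps tend to $0$ if $k+\sum_{i,j}\kappa_{ij}^2=o(N)$.
\end{corollary}

\begin{proof}
The proofs of well-posedness, of Lemma \ref{lem:free}, and of Lemma \ref{lem:gronwall} under \ref{N1} do not use the Hilbert structure. They apply here, with the mean field fixed point taken among flows of probability measures.

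Choose points $x_1,\dots,x_n$ and smooth functions $\chi_p\ge0$, supported within distance $r$ of $x_p$, such that $\sum_p\chi_p\le1$ with equality on $\{|x|\le1/r\}$. Then
\[
\Big|\delta_x-\sum_p\chi_p(x)\delta_{x_p}\Big|\le r(1+|x|).
\]
Replace $\delta_x$ by $\sum_p\chi_p(x)\delta_{x_p}$ in the definition of the fields, and let $X'$ be the new state for the same strategy. Apply \eqref{stab2} and Lemma \ref{lem:gronwall} to the differences $\delta_{X^j_t}-\delta_{X'^j_t}$, with $P_i=Cr$. As in Proposition \ref{prop:easy}, $J$ changes by at most $Cr$. The same argument, applied to the expectations of these differences, shows that $\bar J$ changes by at most $Cr$.

The new model has $E=\R^n$, $\phi=(\chi_p)_p$ and $\xi_{ij}=\kappa_{ij}\mathrm{Id}$. Its fields lie in the unit ball of $\ell^1$. Extend the coefficients to the Euclidean unit ball by composing with the projection onto that convex set. Since $\phi$ has compact support, Assumption \ref{ass:coef} holds with a constant depending on $r$. Theorem \ref{thm:value} completes the proof.
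\end{proof}

\begin{example}[pair interactions without convexity]
Following \cite{JL}, take $dX^i=\alpha^idt+dW^i$ with unrestricted $\alpha^i_t\in\R^d$, and the cost
\[
\E\av_i\Big[\frac12\int_0^T|\alpha^i_t|^2dt+\sum_j\kappa_{ij}K(X^i_T-X^j_T)\Big].
\]
Let $K$ be any bounded Lipschitz function, let $\kappa$ satisfy \ref{N1}, and assume bounded initial moments of order $8$.

Project each $\alpha^i_t$ onto the ball of radius $R=2\operatorname{Lip}(K)$. This saves at least $R\av_i\int(|\alpha^i_t|-R)_+dt$ in running cost, and adds at most that amount to the terminal cost. So we may take $A$ compact. Corollary \ref{cor:lip} then shows that local controls are asymptotically optimal whenever $\sum_{i,j}\kappa_{ij}^2=o(N)$, for every horizon $T$.

If $K$ is smooth and $2\pi$-periodic, Theorem \ref{thm:value} applies directly. Take $E=\ell^2(\mathbb Z^d;\mathbb C)$, viewed as a real Hilbert space, and
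\[
\phi(x)_n=c\,(1+|n|)^{-d-2}e^{-\mathrm in\cdot x},\qquad\xi_{ij}=\kappa_{ij}\operatorname{diag}\big((1+|n|)^{-d}\big),
\]
with $c$ small enough that $|\phi|\le1$. The Fourier coefficients of $K$ decay rapidly, so the terminal cost of neuron $i$ is a Lipschitz function of $(X_T^i,h_T^i)$. On every $D$-regular graph with weights $1/D$, the gap $V_{\rm pr}-V$ is therefore $O(D^{-1/2})$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{AM} D. Adelman and A. J. Mersereau. Relaxations of weakly coupled stochastic dynamic programs. \emph{Oper. Res.} 56, 2008.
\bibitem{Aug} F. Augeri. A transportation approach to the mean-field approximation. arXiv:1903.08021.
\bibitem{Aus} T. Austin. The structure of low-complexity Gibbs measures on product spaces. \emph{Ann. Probab.} 47, 2019.
\bibitem{BFFT} J. Baladron, D. Fasoli, O. Faugeras and J. Touboul. Mean-field description and propagation of chaos in networks of Hodgkin--Huxley and FitzHugh--Nagumo neurons. \emph{J. Math. Neurosci.} 2, 2012.
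\bibitem{BM} A. Basak and S. Mukherjee. Universality of the mean-field for the Potts model. \emph{Probab. Theory Related Fields} 168, 2017.
\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He and X. Zhang. Quantitative particle approximation for controlled nonlinear filtering. arXiv:2608.00686.
\bibitem{BFT} M. Bossy, O. Faugeras and D. Talay. Clarification and complement to ``Mean-field description and propagation of chaos in networks of Hodgkin--Huxley and FitzHugh--Nagumo neurons''. \emph{J. Math. Neurosci.} 5, 2015.
\bibitem{BT} B. Bouchard and X. Tan. Limit theory for mean-field control problems with common noise adapted controls. arXiv:2509.14734.
\bibitem{CL} Z. Cao and M. Lauri\`ere. Probabilistic analysis of graphon mean field control. arXiv:2505.19664.
\bibitem{CDJS} P. Cardaliaguet, S. Daudin, J. Jackson and P. E. Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 61, 2023.
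\bibitem{CD} S. Chatterjee and A. Dembo. Nonlinear large deviations. \emph{Adv. Math.} 299, 2016.
\bibitem{DDJ} S. Daudin, F. Delarue and J. Jackson. On the optimal rate for the convergence problem in mean field control. arXiv:2305.08423.
\bibitem{DFKP} A. De Crescenzo, M. Fuhrman, I. Kharroubi and H. Pham. Mean-field control of non exchangeable systems. arXiv:2407.18635.
\bibitem{Dj} M. F. Djete. A non-exchangeable mean field control problem with controlled interactions. arXiv:2511.00288.
\bibitem{El} R. Eldan. Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations. \emph{Geom. Funct. Anal.} 28, 2018.
\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 1953.
\bibitem{HV} A. Hocquet and A. Vogler. Optimal control of mean field equations with monotone coefficients and applications in neuroscience. arXiv:2007.01321.
\bibitem{JPS} P.-E. Jabin, D. Poyato and J. Soler. Mean-field limit of non-exchangeable systems. \emph{Comm. Pure Appl. Math.} 78, 2025.
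\bibitem{JL} J. Jackson and D. Lacker. Approximately optimal distributed stochastic controls beyond the mean field setting. arXiv:2301.02901.
\bibitem{Kr} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.
\bibitem{La} D. Lacker. Limit theory for controlled McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.} 55, 2017.
\bibitem{LMY} D. Lacker, S. Mukherjee and L. C. Yeung. Mean field approximations via log-concavity. arXiv:2206.01260.
\bibitem{Mu} S. Munoz. The optimal rate of convergence in mean field control via recoupled shadow flows. arXiv:2607.11062.
\bibitem{Po} F. Pourbabaee. High dimensional decision making, upper and lower bounds. arXiv:2105.00545.
\bibitem{PR} C. Pr\'ev\^ot and M. R\"ockner. \emph{A Concise Course on Stochastic Partial Differential Equations}. Springer, 2007.
\bibitem{Sch} M. Scheutzow. A stochastic Gronwall lemma. \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 16, 2013.
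\bibitem{Ta} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{Wh} P. Whittle. Restless bandits: activity allocation in a changing world. \emph{J. Appl. Probab.} 25A, 1988.
\end{thebibliography}

\end{document}
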